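# A convergent fusion expansion for the $\mathsf{Sine}_\beta$ correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\beta>0$ and $m\ge2$ we determine the complete short-distance expansion of the $m$-point correlation function of $\mathsf{Sine}_\beta$. After the Vandermonde factor is removed, the exponents are $k(1+m\beta)+\beta k(k-1)/2+2n$ with $k,n\ge0$. All coefficients are given by one formula, and logarithms can occur only where two exponents coincide. The expansion converges at every distance: absolutely unless $\beta$ is a Liouville number, and after grouping terms for every $\beta$. For the pair correlation, the coefficients are evaluated through gamma functions and rational functions of $\beta$. The remainder estimate is locally uniform in $\beta$, and yields the transition through $m\beta=1$ and the constant following the critical logarithm.

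## 1. Introduction and results

Let $\rho^{(m)}_\beta$ be the $m$-point correlation function of $\mathsf{Sine}_\beta$ with intensity $1/(2\pi)$. Fix $m\geq2$ and write
$$\theta=\beta/2,\qquad \Delta(z)=\prod_{i<j}(z_j-z_i),\qquad V(z)=\sum_{i<j}(z_i-z_j)^2 .$$
For $-1\le a_1<\dots<a_m\le1$ and $t>0$ put
$$
R_\beta(t;a)=\frac{\rho_\beta^{(m)}(ta)}{\mathcal C_m|\Delta(ta)|^\beta},\qquad
\mathcal C_m=\frac{\theta^{\theta m(m-1)}\Gamma(1+\theta)^m}{(2\pi)^m}\prod_{j=0}^{m-1}\frac{\Gamma(1+j\theta)}{\Gamma(1+(m+j)\theta)} .
$$
Since $t$ is arbitrary, the normalization of $a$ is no restriction.

### 1.1 Previous results

Assiotis and Najnudel [AN] proved that $R_\beta(t;a)\to1$ as $t\to0$. This answered a question of Qu and Valkó [QV] to leading order, and they asked for the lower-order terms. The best results for general $\beta$ are due to Fang.

* If $m\beta>1$, then $R_\beta=1-\frac{\beta^2V(a)}{8(m\beta-1)(2m+1)}t^2+o(t^2)$ [F1]. If $m\beta>3$, the $t^4$ term is also known, with error $o(t^4)$ [F3].
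* If $m\beta<1$, then $R_\beta=1-c\,t^{1+m\beta}+o(t^{1+m\beta})$ with an explicit $c>0$ [F2].
* If $m\beta=1$, then $R_\beta=1-\frac{V(a)}{8m^2(2m+1)}t^2\log(1/t)+O(t^2)$ [F2].

The paper [F2] leaves open the $t^2$ coefficient at criticality, a uniform transition formula, and the higher coefficients and thresholds.

Exact formulas are classical for $\beta=1,2,4$. Integral formulas exist for even $\beta$ (see [Fo1]) and for rational $\beta$ [Ha, Ok]. For general $\beta$ there are probabilistic representations [QV, AN, LQVV], and the pair correlation is analytic in $\beta$ [LQVV]. To my knowledge, no short-distance expansion to all orders was known for general $\beta$, even as an asymptotic series.

### 1.2 The expansion

**Exponents.** Set
$$\sigma_k=\sigma_k(\beta)=k(1+m\beta)+\beta\binom k2,\qquad \Lambda_\beta=\{\sigma_k+2n:\ k,n\ge0\}.$$
If $\beta$ is irrational, then $\sigma_k-\sigma_l\notin\mathbb Z$ for $k\neq l$.

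**Polynomials.** Let $P_\nu$ be the monic Jack symmetric function with parameter $1/\theta$ [M, VI.10], and let $\nu'$ be the conjugate partition. With products over the boxes $(i,j)$ of $\nu$, put
$$[x]_\nu=\prod\big(x+j-1-\theta(i-1)\big),$$
$$h_\nu=\prod\big(\nu_i-j+\theta(\nu'_j-i)+\theta\big),\qquad h'_\nu=\prod\big(\nu_i-j+\theta(\nu'_j-i)+1\big).$$
For $z=(z_1,\dots,z_M)$, let $P_\nu[-2z]$ be obtained from $P_\nu$ by replacing each power sum $p_r$ by $-2\sum_i z_i^r$. Let $\Phi_{M,d}(z)$ be the homogeneous part of degree $d$ of the formal series
$$
\Phi_M(z)=e^{-\mathrm i\theta(z_1+\dots+z_M)}\sum_\nu\frac{[-M\theta]_\nu}{[-2M\theta]_\nu}\,\frac{(-\mathrm i\theta)^{|\nu|}}{h'_\nu}\,P_\nu[-2z].\tag{1}
$$
It is a symmetric polynomial whose coefficients are rational functions of $\beta$. Their poles in $\operatorname{Re}\beta>0$ lie at rational points. From $P_{(1)}=p_1$, $P_{(2)}=(\theta p_1^2+p_2)/(1+\theta)$ and $P_{(1,1)}=(p_1^2-p_2)/2$ one finds
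$$\Phi_{M,0}=1,\qquad \Phi_{M,2}(z)=-\frac{\beta^2V(z)}{8(M\beta-1)(2M+1)}.\tag{2}$$

**Coefficients.** For $u\in\mathbb R^k$ let $W_a(u)=|\Delta(u)|^\beta\prod_{i,j}|u_j-a_i|^\beta$. For a symmetric polynomial $P$, the *finite part* $\operatorname{fp}\int W_aP$ is the value at $s=0$ of the meromorphic continuation, from large $\operatorname{Re}s$, of
$$\int_{\mathbb R^k}W_a(u)P(u)\max(1,|u_1|,\dots,|u_k|)^{-s}\,du .$$
We show in §4.1 that it exists for irrational $\beta$ and extends meromorphically to $\operatorname{Re}\beta>0$, with poles only at rational points. Define
$$
c_{k,n}(\beta)=\frac{\mathcal C_{m+k}}{k!\,\mathcal C_m}\operatorname{fp}\!\int_{\mathbb R^k}W_a(u)\,\Phi_{m+k,2n}(a,u)\,du .\tag{3}
$$
In particular $c_{0,n}=\Phi_{m,2n}(a)$. For $\lambda\in\Lambda_\beta$ define
$$
E_\lambda(t)=\lim_{\beta'\to\beta}\ \sum_{(k,n):\ \sigma_k(\beta)+2n=\lambda}c_{k,n}(\beta')\,t^{\sigma_k(\beta')+2n}.\tag{4}
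$$
For irrational $\beta$ this is the single term $c_{k,n}(\beta)t^\lambda$.

**Theorem 1.** *Let $m\ge2$ and $\beta>0$.*

1. *The limit (4) exists. It equals $t^\lambda$ times a polynomial in $\log t$ whose degree is less than the number of terms in (4).*

2. *Let $\mathcal B\subset(0,\infty)$ be a compact interval and $T>0$. There is $C=C(m,\mathcal B,T)$ such that for all $\beta\in\mathcal B$, all $a$, all $0<t<T$ and all real $L\notin\Lambda_\beta$,*
$$
\Big|R_\beta(t;a)-\sum_{\lambda\in\Lambda_\beta,\ \lambda<L}E_\lambda(t)\Big|\le C\,e^{(\log\delta)^2}\Big(\frac tT\Big)^L,\qquad \delta=\min\{1,\operatorname{dist}(L,\Lambda_\beta)\}.\tag{5}
$$

3. *There are $L_j\in[j,j+1]$ such that $\sum_{\lambda<L_j}E_\lambda(t)\to R_\beta(t;a)$ for all $t>0$ and all $a$. If $\beta$ is not a Liouville number, then*
$$R_\beta(t;a)=\sum_{\lambda\in\Lambda_\beta}E_\lambda(t)$$
*with absolute convergence for all $t>0$. This covers every rational $\beta$, every algebraic $\beta$, and almost every $\beta$.*

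4. *The grouping cannot be dropped in general. For $m=2$ and $a=(0,1)$ there is a dense $G_\delta$ set of $\beta$ for which the terms $E_\lambda(t)$ are unbounded in $\lambda$ for every $t>0$.*

For $m=2$ all the integrals (3) can be evaluated. Put $s_j=\sin(\pi j\theta)$ and $S_n=s_1\cdots s_n$, with $S_0=1$, and let
$$
\omega_k=2^{k+1}\frac{S_kS_{k+1}^2}{S_{2k+2}}\sin\Big(\frac\pi2(k+1)\big(1+(k+2)\theta\big)\Big),
$$
$$
\mathcal S_k=\prod_{j=0}^{k-1}\frac{\Gamma(1+(j+2)\theta)^2\,\Gamma((j+1)\theta)}{\Gamma(2+(k+j+3)\theta)\,\Gamma(\theta)} .
$$
Let $\langle\cdot\rangle_k$ be the linear functional on symmetric polynomials in $u_1,\dots,u_k$ given by
$$\langle P_\nu\rangle_k=\frac{[k\theta]_\nu\,[1+(k+1)\theta]_\nu}{h_\nu\,[2+(2k+2)\theta]_\nu}.$$

**Theorem 2.** *For all $\beta>0$ and $t>0$,*
$$
\rho^{(2)}_\beta(0,t)=\sum_{k,n\ge0}\mathcal C_{k+2}\,\omega_k\,\mathcal S_k\,\big\langle\Phi_{k+2,2n}(0,1,u)\big\rangle_k\ t^{\,k+\beta\binom{k+2}2+2n}.
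$$
*Each bracket is a rational function of $\beta$. At rational $\beta$ the terms are interpreted as in (4). The series converges as in Theorem 1(3).*

The first few terms of Theorem 1 contain the main theorem of [F2] and settle the three problems quoted from it. Let
$$w(u)=\prod_i|u-a_i|^\beta,\qquad \mathcal G=\frac{2\,\mathcal C_{m+1}}{\mathcal C_m}\sum_{j=1}^{m-1}s_js_{m-j}\int_{a_j}^{a_{j+1}}w(u)\,du .$$
For $m=2$, $\mathcal G\ne0$ unless $\beta$ is an even integer.

**Corollary 3.**

*(a) If $m\beta$ is not an odd integer, then for some $\epsilon>0$, as $t\to0$,*
$$R_\beta=\sum_{2n<1+m\beta}\Phi_{m,2n}(a)t^{2n}-\frac{\mathcal G}{\cos(\pi m\beta/2)}\,t^{1+m\beta}+O(t^{1+m\beta+\epsilon}).$$

*(b) If $m\beta=2r-1$ with $r\in\mathbb N$, then as $t\to0$,*
$$R_\beta=\sum_{n<r}\Phi_{m,2n}(a)t^{2n}+(-1)^{r+1}\frac{2\mathcal G}\pi\,t^{2r}\log t+O(t^{2r}).$$

*(c) Let $\eta=m\beta-1$ and $U=\beta^2V(a)/(8(2m+1))$. The function $B(\beta)=\mathcal G/\sin(\pi\eta/2)-U/\eta$ is holomorphic at $\beta=1/m$. For each $L<4$, uniformly for $\eta$ near $0$, $0<t\le1$ and all $a$,*
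$$R_\beta=1+U\,t^2\,\frac{t^\eta-1}\eta+B(\beta)\,t^{2+\eta}+O(t^L).$$
*At $\eta=0$ the quotient means $\log t$, and the error is $O(t^4\log(1/t))$ as $t\to0$. If $\sum a_i=0$, then with $\psi=\Gamma'/\Gamma$,*
$$
\begin{aligned}
8(2m+1)B(1/m)={}&\int_{\mathbb R}\Big(\prod_i|u-a_i|^{1/m}-|u|+\frac{V(a)}{2m^2}\frac{\mathbf 1_{|u|>1}}{|u|}\Big)du\\
&-\frac{V(a)}{m^2}\Big(\log(8m)+\psi\big(1+\tfrac1{2m}\big)\Big).
\end{aligned}
$$
*In particular, with $\gamma_E$ Euler's constant,*
$$\rho^{(2)}_{1/2}(0,t)=\mathcal C_2\,t^{1/2}\Big(1+\frac{t^2}{160}\Big(\log\frac t8+\gamma_E+\pi-\frac92\Big)+O\big(t^4\log(1/t)\big)\Big).$$

**Method.** We order the particles near the collision by their distance from it. This is the sector decomposition used for Feynman integrals [He]. The Taylor coefficients of $(1-v)^\beta$ are absolutely summable, so each sector can be integrated term by term. For $k$ particles this costs a factor $e^{O(k^2)}$, which is absorbed by the decay of the partition functions.

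That removing a particle raises the fused charge by $\beta$ was used for one particle in [F2]. The subharmonicity argument of Lemma 4 is adapted from [AN]. Jack averages in the circular Jacobi ensemble appear in [Fo2], and the contour argument of §6 is that of Dotsenko and Fateev [DF].

## 2. The finite model

The circular Jacobi ensemble $\mathrm{CJ}_{n,q}$ has density
$$Z_n(q)^{-1}\prod_{j<l}|e^{\mathrm i\vartheta_j}-e^{\mathrm i\vartheta_l}|^\beta\prod_{l=1}^n|1-e^{\mathrm i\vartheta_l}|^q$$
with respect to $\prod d\vartheta_l/2\pi$. By the Morris integral [Fo1, Ch. 4],
$$Z_n(q)=\prod_{j=0}^{n-1}\frac{\Gamma(1+q+j\theta)\,\Gamma(1+(j+1)\theta)}{\Gamma(1+q/2+j\theta)^2\,\Gamma(1+\theta)}.$$

We use two probabilistic results. First, under $\mathrm{CJ}_{N,m\beta}$ the functions
$$f_N(z)=e^{-\mathrm iz/2}\prod_{l=1}^N\frac{e^{\mathrm iz/N}-e^{\mathrm i\vartheta_l}}{1-e^{\mathrm i\vartheta_l}}$$
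can be coupled to converge almost surely, locally uniformly, to a random entire function $\xi$ ([LV]; [AN, Props. 2.7–2.8]). Second, by [AN, Thm. 1.8], with the constant written as in [F2, §6],
$$R_\beta(t;a)=\mathbb E\prod_{i=2}^m|\xi(ta_i-ta_1)|^\beta.\tag{6}$$

Put $q_k=(m+k)\beta$ and $g(x)=(1+x^2/4N^2)^{-1-\theta(N+m-1)}$. For $0\le k\le N$ define a measure on $\mathbb R^{N-k}$ by
$$d\mu_k(y)=\frac1{Z\,(N-k)!}\,|\Delta(y)|^\beta\prod_l|y_l|^{q_k}g(y_l)\,dy .$$
The constant $Z$ is the same for all $k$ and makes $\mu_0$ a probability measure. Let $\kappa_{N,k}$ be the mass of $\mu_k$, and set
$$p_y(z)=\prod_l(1-z/y_l),\qquad F_N(t)=\int\prod_{i=1}^m|p_y(ta_i)|^\beta\,d\mu_0(y).$$
The substitution $y_l=2N\tan(\vartheta_l/2)$ turns $\mu_k/\kappa_{N,k}$ into $\mathrm{CJ}_{N-k,q_k}$. For $x=2N\tan(\varphi/2)$ it gives
$$|1-x/y_l|=\Big(1+\frac{x^2}{4N^2}\Big)^{1/2}\frac{|e^{\mathrm i\varphi}-e^{\mathrm i\vartheta_l}|}{|1-e^{\mathrm i\vartheta_l}|}.\tag{7}$$
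In particular $F_N(t)$ is finite and continuous in $\beta$. By reflection, it is unchanged under $a\mapsto-a$.

**Lemma 4.**

*(a) $F_N(t)\to R_\beta(t;a)$ as $N\to\infty$.*

*(b) For $r>0$, $\ \int\sup_{|z|\le r}|p_y(z)|^{q_k}\,d\mu_k(y)\le4e^{rq_k}\kappa_{N,k}$.*

*(c) $\kappa_{N,k}$ extends holomorphically to $\operatorname{Re}\beta>0$, and converges there locally uniformly to $\mathcal C_{m+k}/\mathcal C_m$. For every $K>0$ we have $\kappa_{N,k}\le C_Ke^{-Kk^2}$, uniformly in $N\ge k$ and $\beta\in\mathcal B$.*

*Proof.* (a) Let $x_i=2N\arctan(ta_i/2N)$, so that $x_i\to ta_i$. By (7) and a rotation of the circle,
$$F_N(t)=\prod_{i=1}^m\Big(1+\frac{t^2a_i^2}{4N^2}\Big)^{N\theta}\ \mathbb E\prod_{i=2}^m|f_N(x_i-x_1)|^\beta .$$
The prefactor tends to $1$. Rotation also gives $\mathbb E|f_N(x)|^{m\beta}=1$ for real $x$. By Hölder's inequality the random product is bounded in $L^{m/(m-1)}$. The coupling and (6) prove (a).

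(b) Write $q=q_k$ and $n=N-k$. By (7) and rotation,
$$\int|p_y(x)|^q\,d\mu_k=\kappa_{N,k}\,|1\mp\mathrm ix/2N|^{nq}\qquad(x\in\mathbb R).$$
The function $|p_y(z)/(1\mp\mathrm iz/2N)^n|^q$ is bounded and subharmonic in $\pm\operatorname{Im}z>0$, so it is dominated by its Poisson integral. Hence $\int|p_y(z)|^qd\mu_k\le\kappa_{N,k}e^{q|z|/2}$ for all complex $z$. The sub-mean value inequality bounds $\sup_{|z|\le r}|p_y|^q$ by $(\pi r^2)^{-1}$ times the area integral of $|p_y|^q$ over $|z|\le2r$. This proves (b).

(c) With the same notation,
$$Z\kappa_{N,k}=\frac{(2\pi)^n}{n!}N^{n(1+q)+\theta n(n-1)}Z_n(q).$$
The Morris products telescope, giving
$$\frac{\kappa_{N,k+1}}{\kappa_{N,k}}=\frac{n}{2\pi N^{1+q}}\,\frac{\Gamma(1+q+n\theta)}{\Gamma(1+n\theta)}\,\frac{\Gamma(1+\theta)\,\Gamma(1+q/2)^2}{\Gamma(1+q)\,\Gamma(1+q+\theta)}.$$
By Stirling's formula this tends to $\mathcal C_{m+k+1}/\mathcal C_{m+k}$, locally uniformly in $\operatorname{Re}\beta>0$.

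For $\beta\in\mathcal B$ we have $\Gamma(1+q/2)^2\le\Gamma(1+q)$ and
$$\Gamma(1+q+n\theta)/\Gamma(1+n\theta)\le(1+q+n\theta)^q\le(CN)^q .$$
So the ratio is at most $C^{1+q_k}/\Gamma(1+q_k+\theta)$, which decays faster than any exponential in $k$. Multiplying the ratios gives the bound. ∎

## 3. The sector expansion

For a power series or Laurent series $f$ in finitely many variables, let $\|f\|$ be the sum of the moduli of its coefficients. We use three elementary facts.

* The norm is submultiplicative. It does not increase when a variable is replaced by $c$ times a monomial, with $|c|\le1$.
* Since $\binom\beta n=O(n^{-1-\operatorname{Re}\beta})$ locally uniformly, $(1-v)^\beta$ has finite norm for $\operatorname{Re}\beta>0$. It is holomorphic in $\beta$ with respect to this norm.
* If $f$ is holomorphic on $|v|\le2$, then $\|f\|\le2\sup_{|v|\le2}|f|$.

In this section $C$ depends only on $m,\mathcal B,T$. We take $N>T$ so large that $\|g(Tv)\|\le2$ for all $\beta\in\mathcal B$.

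**Proposition 5.** *For irrational $\beta\in\mathcal B$ there are numbers $c^N_{\ell,n}$, for $0\le\ell\le N$ and $n\ge0$, such that for $0<t<T$ and $L\notin\Lambda_\beta$,*
$$\Big|F_N(t)-\sum_{\sigma_\ell+2n<L}c^N_{\ell,n}t^{\sigma_\ell+2n}\Big|\le Ce^{(\log\delta)^2}(t/T)^L.\tag{8}$$

*Proof.* **Step 1: sectors.** For $0\le j\le k\le N$, the sector $(j,k)$ consists of the configurations with

* $j$ particles $tu_1,\dots,tu_j$ in $[-t,t]$;
* $k-j$ particles $x=(x_{j+1},\dots,x_k)$ with $t<|x_{j+1}|<\dots<|x_k|<T$;
* $N-k$ particles $y$ outside $[-T,T]$.

Put $x_j=t$, $x_{k+1}=T$ and $v_l=x_l/x_{l+1}$ for $j\le l\le k$. Then $|v_l|<1$ and $x_l=Tv_l\cdots v_k$.

In every difference involving a particle outside $[-t,t]$, other than a difference of two $y$'s, factor out the entry of larger modulus. Note that $\sigma_l-\sigma_{l-1}=1+(m+l-1)\beta$ and
$$t^{\sigma_j}\prod_{l=j+1}^k|x_l|^{\sigma_l-\sigma_{l-1}}=T^{\sigma_k}\prod_{l=j}^k|v_l|^{\sigma_l}.$$
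Hence the contribution of the sector to $F_N(t)$ is
$$\int H_{j,k}(v)\prod_{l=j}^k|v_l|^{\sigma_l}\prod_{l=j+1}^k\frac{dx_l}{|x_l|},$$
where
$$H_{j,k}(v)=\frac{T^{\sigma_k}}{j!}\int_{[-1,1]^j}\int_{\min|y_l|>T}G\ d\mu_k(y)\,W_a(u)\,du$$
and
$$
G=\prod_{j<l\le k}\ \prod_{b\in(a,u)}\Big(1-\frac{tb}{x_l}\Big)^\beta\prod_{j<l<l'\le k}\Big(1-\frac{x_l}{x_{l'}}\Big)^\beta\prod_{z\in(ta,tu,x)}p_y(z)^\beta\prod_{z\in(tu,x)}g(z).\tag{9}
$$
For fixed $a,u,y$ we regard $G$ as a power series in $v_j,\dots,v_k$. Its coefficients do not involve $t$.

**Step 2: the norm of $H_{j,k}$.** The facts above give
$$\|G\|\le C^{(m+k)^2}\,\|p_y(Tv)^\beta\|^{m+k}.$$
Suppose exactly $r$ of the $y_l$ lie in the shell $T<|y_l|\le2T$. Call the others $y'$, and put $\mathsf M(y')=\sup_{|z|\le2T}|p_{y'}(z)|$. Then
$$\|p_y(Tv)^\beta\|\le2C^r\,\mathsf M(y')^\beta .$$
The interaction of the shell particles with $y'$ is at most $\mathsf M(y')^{r\beta}\prod_l|y'_l|^{r\beta}$. All remaining factors involving shell particles integrate to at most $C^{(m+k+r)^2}$. Therefore
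$$\int_{\min|y_l|>T}\|p_y(Tv)^\beta\|^{m+k}\,d\mu_k\le\sum_{r=0}^{N-k}C^{(m+k+r)^2}\int\mathsf M(y')^{q_{k+r}}\,d\mu_{k+r}(y').$$
The exponent $q_{k+r}$ is exactly the one in Lemma 4(b). Also $T^{\sigma_k}\int_{[-1,1]^j}W_a\le C^{(m+k)^2}$. Lemma 4(b) and 4(c), with $K$ large, now give
$$\|H_{j,k}\|\le Ce^{-2k^2}.\tag{10}$$
Write $H_{j,k}=\sum_{\mathbf n}b_{j,k}(\mathbf n)\,v_j^{n_j}\cdots v_k^{n_k}$.

**Step 3: parity.** Changing the sign of $x_l$ changes the signs of $v_{l-1}$ and $v_l$. Summing over the signs of $x_{j+1},\dots,x_k$ therefore leaves only the monomials in which all $n_l$ have the same parity, with a factor $2^{k-j}$.

The variable $v_j$ enters (9) only through $ta$ and $tu$, and $W_{-a}(-u)=W_a(u)$. So replacing $a$ by $-a$ multiplies $b_{j,k}(\mathbf n)$ by $(-1)^{n_j}$. Since $F_N$ is even in $a$, averaging over $\pm a$ leaves only even $n_l$.

With $\tau=t/T$ and $\lambda_l=\sigma_l+n_l\in\Lambda_\beta$, we obtain
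$$F_N(t)=\sum_{j\le k}\ \sum_{\mathbf n\text{ even}}2^{k-j}\,b_{j,k}(\mathbf n)\,\mathcal K(\lambda_j,\dots,\lambda_k;\tau).$$
Here, with $r_j=\tau$ and $r_{k+1}=1$,
$$
\mathcal K=\int_{\tau<r_{j+1}<\dots<r_k<1}\ \prod_{l=j}^k\Big(\frac{r_l}{r_{l+1}}\Big)^{\lambda_l}\prod_{l=j+1}^k\frac{dr_l}{r_l}
=\sum_{\ell=j}^k\frac{\tau^{\lambda_\ell}}{\prod_{l\ne\ell}(\lambda_l-\lambda_\ell)}.\tag{11}
$$
The last equality is the usual formula for a convolution of exponentials, in the variable $-\log\tau$. The $\lambda_l$ are distinct because $\beta$ is irrational.

**Step 4: the remainder.** If $k>j$, the terms of (11) with $\lambda_\ell>L$ add up to
$$\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=L}\frac{\tau^s\,ds}{\prod_{l=j}^k(\lambda_l-s)},$$
as one sees by closing the contour to the right. On this line $|\lambda_l-s|^2\ge\delta^2+(\operatorname{Im}s)^2$, so the modulus is at most $\tau^L\delta^{-(k-j)}$. The same bound is trivial when $k=j$.

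By (10), the total contribution of these terms is at most
$$C\tau^L\sum_{k\ge0}(k+1)2^ke^{-2k^2}\delta^{-k}\le C'\tau^Le^{(\log\delta)^2}.$$
The other terms form the sum in (8). With $\lambda=\sigma_\ell+2n$, the coefficients are
$$
c^N_{\ell,n}=T^{-\lambda}\sum_{j\le\ell\le k}\ \sum_{\substack{\mathbf n\text{ even}\\ n_\ell=2n}}b_{j,k}(\mathbf n)\prod_{\substack{j\le l\le k\\ l\ne\ell}}\frac2{\sigma_l+n_l-\lambda}.\tag{12}
$$
For fixed $N$ this sum converges absolutely, because each denominator has modulus at least $\operatorname{dist}(\sigma_l-\sigma_\ell,\mathbb Z)>0$. ∎

## 4. Identification of the coefficients

We show that (12) factors into an integral over $\ell$ particles at the collision scale and an integral over the other particles. We then evaluate the second integral.

### 4.1 Two finite-part functionals

Let $f$ be a Laurent series of finite norm and let $\alpha_l\notin\mathbb Z$. The *termwise integral* of $f(v)\prod|v_l|^{\alpha_l}\,dv_l/|v_l|$ is defined by applying in each variable the rule
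$$\int_{-1}^1v^n|v|^\alpha\frac{dv}{|v|}:=\frac{1+(-1)^n}{\alpha+n}.\tag{13}$$
The resulting series converges absolutely. It factors over products of series in disjoint sets of variables.

**The inner functional.** Split $\mathbb R^\ell$, up to permutations, into the sectors
$$u_1,\dots,u_j\in[-1,1],\qquad 1<|u_{j+1}|<\dots<|u_\ell|\qquad(0\le j\le\ell).$$
Put $u_l=(v_j\cdots v_{l-1})^{-1}$ for $l>j$. On sector $j$, the measure $W_a(u)\,du/\ell!$ becomes
$$\frac{W_a(u_1,\dots,u_j)\,du_1\cdots du_j}{j!}\ G^{\rm in}\prod_{l=j}^{\ell-1}|v_l|^{\sigma_l-\sigma_\ell}\frac{dv_l}{|v_l|},\tag{14}$$
where
$$G^{\rm in}=\prod_{j<l\le\ell}\ \prod_{b\in(a,u_1,\dots,u_{l-1})}(1-b/u_l)^\beta .$$
The norm of $G^{\rm in}$ is bounded uniformly in $a,u_1,\dots,u_j$. A polynomial $P(u)$ becomes a Laurent polynomial in $v$. The regulator $\max(1,|u_1|,\dots,|u_\ell|)^{-s}$ becomes $\prod|v_l|^s$.

For large $\operatorname{Re}s$ we may integrate term by term, and the result is meromorphic in $s\in\mathbb C$. For irrational $\beta$, the contribution of each sector is regular at $s=0$. Thus
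$$\mathcal I_\ell[P]:=\frac1{\ell!}\operatorname{fp}\!\int W_aP$$
exists, and is the sum over $j$ of the termwise integrals of $P$ against (14).

The same formula shows that $\mathcal I_\ell[P]$ is meromorphic in $\operatorname{Re}\beta>0$. Its poles lie in the locally finite set of rationals where $\sigma_\ell-\sigma_l\in\mathbb Z$ for some $l<\ell$.

**The outer functional.** Let $\beta$ be irrational and $\ell<N$. For a symmetric polynomial $Q$ in $N-\ell$ variables and large $\operatorname{Re}s$, put
$$\mathcal O^s_\ell[Q]=\int Q(1/\mathbf y)\prod_l\Big(\frac{\mathbf y_l^2}{1+\mathbf y_l^2/4N^2}\Big)^{s/2}d\mu_\ell(\mathbf y).$$
Use the sectors $\mathbf y=(x_{\ell+1},\dots,x_k,y)$ with $|x_{\ell+1}|<\dots<|x_k|<T<\min|y_l|$, and put $x_l=Tv_l\cdots v_k$. On sector $k$, the measure $\mu_\ell$ becomes
$$T^{\sigma_k-\sigma_\ell}\,G^{\rm out}\prod_{l=\ell+1}^k|v_l|^{\sigma_l-\sigma_\ell}\frac{dv_l}{|v_l|}\ d\mu_k(y),\tag{15}$$
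where
$$G^{\rm out}=\prod_{\ell<l<l'\le k}(1-x_l/x_{l'})^\beta\prod_{\ell<l\le k}p_y(x_l)^\beta g(x_l).$$
For fixed $N$, the norm of $G^{\rm out}$ is bounded in $y$. The regulator equals $\prod|v_l|^{(l-\ell)s}$ times a series that is entire in $s$ and equals $1$ at $s=0$. The norm of that series is bounded in $y$, locally uniformly in $s$.

So $\mathcal O^s_\ell[Q]$ is meromorphic in $s\in\mathbb C$ and regular at $0$. Its value $\mathcal O_\ell[Q]$ at $s=0$ is the sum over $k$ of the termwise integrals of $Q(1/\mathbf y)$ against (15). For $Q=1$ the defining integral converges for $\operatorname{Re}s>-1$, so $\mathcal O_\ell[1]=\kappa_{N,\ell}$.

### 4.2 Factorization

Let $M=m+\ell$ and
$$X(z,1/\mathbf y)=\prod_{i=m+1}^Mg(z_i)\ \prod_{i=1}^M\prod_{l=1}^{N-\ell}(1-z_i/\mathbf y_l)^\beta .$$
Let $X_d$ be its homogeneous part of degree $d$ in $z$. Then $X_d((a,u),1/\mathbf y)$ is a finite sum of products $P(u)Q(1/\mathbf y)$ of symmetric polynomials.

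**Lemma 6.** $c^N_{\ell,n}=(\mathcal I_\ell\otimes\mathcal O_\ell)\big[X_{2n}((a,u),1/\mathbf y)\big]$.

*Proof.* Take a sector $(j,k)$ of §3 with $j\le\ell\le k$. Put $u_l=x_l/t$ for $j<l\le\ell$, and $\mathbf y=(x_{\ell+1},\dots,x_k,y)$. Then (9) reads
$$G=G^{\rm in}\,G^{\rm out}\,X\big(t(a,u),1/\mathbf y\big).$$
Among the variables $v_l$, the quantities $G^{\rm in}$ and $u$ involve only $v_j,\dots,v_{\ell-1}$. Likewise $G^{\rm out}$ and $\mathbf y$ involve only $v_{\ell+1},\dots,v_k$. So $v_\ell$ enters only through $t=Tv_j\cdots v_k$. The part of $G$ of degree $2n$ in $v_\ell$ is therefore
$$T^{2n}(v_j\cdots v_k)^{2n}\,G^{\rm in}G^{\rm out}X_{2n}((a,u),1/\mathbf y).$$
By (13), the inner sum in (12) is the termwise integral of the coefficient of $v_\ell^{2n}$ in $H_{j,k}$ against $\prod_{l\ne\ell}|v_l|^{\sigma_l-\sigma_\ell-2n}\,dv_l/|v_l|$. The factors $v_l^{2n}$ cancel, and the power of $T$ is $T^{\sigma_k+2n-\lambda}=T^{\sigma_k-\sigma_\ell}$.

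What remains is the termwise integral of $X_{2n}$ against the product of (14) and (15). Summing over $j\le\ell$ and $k\ge\ell$ proves the lemma. ∎

### 4.3 Evaluation of the outer functional

We use the following facts about Jack functions [M, VI.10; Fo1, Ch. 12].

* The Cauchy identity:
$$\sum_\nu\frac{h_\nu}{h'_\nu}P_\nu(Y')P_\nu(Y)=\exp\Big(\theta\sum_{r\ge1}\frac{p_r(Y')p_r(Y)}r\Big).$$
* The specialization $p_r\mapsto x$ for all $r$ sends $P_\nu$ to $[\theta x]_\nu/h_\nu$.
* In $n$ variables, $P_\nu$ is an eigenfunction of $\sum_iY_i^2\partial_i^2+2\theta\sum_{i\ne j}\frac{Y_i^2}{Y_i-Y_j}\partial_i$, with eigenvalue $\sum_i\nu_i(\nu_i-1+2\theta(n-i))$.

We also use Kadell's integral [K]. For $A>0$, integration against $|\Delta(Y)|^\beta\prod(Y_i(1-Y_i))^{A-1}$ on $[0,1]^n$ is a functional $\mathcal L$ satisfying
$$\mathcal L(P_\nu)=\mathcal L(1)\,\frac{[\theta n]_\nu}{h_\nu}\,\frac{[A+\theta(n-1)]_\nu}{[2A+2\theta(n-1)]_\nu}\tag{16}$$
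for all $\nu$ with at most $n$ parts. Define
$$D_A=\sum_i\big(Y_i(1-Y_i)\partial_i^2+A(1-2Y_i)\partial_i\big)+2\theta\sum_{i\ne j}\frac{Y_i(1-Y_i)}{Y_i-Y_j}\partial_i .$$
If $\mathsf w$ is any local branch of $\Delta(Y)^\beta\prod(Y_i(1-Y_i))^{A-1}$, then
$$\mathsf w\,D_Af=\sum_i\partial_i\big(\mathsf w\,Y_i(1-Y_i)\,\partial_if\big).\tag{17}$$

**Lemma 7.** *Let $\mathcal L$ be a linear functional on symmetric polynomials of degree at most $d$ in $n$ variables, with $\mathcal L\circ D_A=0$. Suppose that*
$$e_\nu=\sum_i\nu_i\big(\nu_i-1+2A+2\theta(n-i)\big)$$
*and $[2A+2\theta(n-1)]_\nu$ are nonzero for all $\nu$ with at most $n$ parts and $0<|\nu|\le d$. Then (16) holds for these $\nu$.*

*Proof.* We have $D_AP_\nu=-e_\nu P_\nu+(\text{terms of lower degree})$, with coefficients polynomial in $A$. By induction on the degree, $\mathcal L(P_\nu)=r_\nu(A)\mathcal L(1)$ for a rational function $r_\nu$ that does not depend on $\mathcal L$. For $A>0$, Kadell's functional annihilates the image of $D_A$ by (17). This identifies $r_\nu$. ∎

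Now let $n'=N-\ell$, $\chi_l=2N/\mathbf y_l$ and $Y_l=(1+\mathrm i\chi_l)/2$. For real $s$, the measure defining $\mathcal O^s_\ell$ is proportional to
$$|\Delta(\chi)|^\beta\prod_l(1+\chi_l^2)^{A-1}\,d\chi,\qquad A=-\frac{q_\ell+s}2-\theta(n'-1).$$
Note that $1+\chi_l^2=4Y_l(1-Y_l)$. This density is locally absolutely continuous in each variable, and is $O\big(\prod_l(1+|\chi_l|)^{-2-q_\ell-s}\big)$.

Fix $d$ and take $s$ large. By (17), $\mathcal O_\ell^s$ annihilates $D_Af$ for $\deg f\le d$, and the hypotheses of Lemma 7 hold. Continuing the resulting identity to $s=0$, and using $q_\ell=2M\theta$, gives
$$\mathcal O_\ell[P_\nu(Y)]=\kappa_{N,\ell}\,\frac{[\theta n']_\nu}{h_\nu}\,\frac{[-M\theta]_\nu}{[-2M\theta]_\nu}.$$
Both sides vanish if $\nu$ has more than $n'$ parts.

Put $\zeta_i=-\mathrm iz_i/(1-\mathrm iz_i/2N)$. Then
$$1-z_i/\mathbf y_l=(1-\mathrm iz_i/2N)(1-\zeta_iY_l/N).$$
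By the Cauchy identity,
$$\prod_{i,l}(1-\zeta_iY_l/N)^{2\theta}=\sum_\nu\frac{h_\nu}{h'_\nu}\,N^{-|\nu|}\,P_\nu[-2\zeta]\,P_\nu(Y).$$
Hence $\mathcal O_\ell[X]=\kappa_{N,\ell}\Phi^N_M(z)$ as formal power series in $z$, where
$$\Phi^N_M(z)=\prod_{i>m}g(z_i)\prod_i\Big(1-\frac{\mathrm iz_i}{2N}\Big)^{\beta n'}\sum_\nu\frac{[-M\theta]_\nu}{[-2M\theta]_\nu}\,\frac{[\theta n']_\nu}{N^{|\nu|}h'_\nu}\,P_\nu[-2\zeta].$$
Lemma 6 becomes
$$c^N_{\ell,n}=\kappa_{N,\ell}\ \mathcal I_\ell\big[\Phi^N_{m+\ell,2n}(a,\cdot)\big].\tag{18}$$

The right side is meromorphic in $\operatorname{Re}\beta>0$. For fixed $\ell,n$, its poles lie in a locally finite set of rationals that does not depend on $N$. As $N\to\infty$, each coefficient of $\Phi^N_M$ tends to the corresponding coefficient of (1). With Lemma 4(c), this gives
$$c^N_{\ell,n}\longrightarrow c_{\ell,n}\quad\text{locally uniformly in }\operatorname{Re}\beta>0\text{ away from that set.}\tag{19}$$

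## 5. Proof of Theorem 1

**Parts 1 and 2.** Apply Proposition 5 on a slightly larger interval than $\mathcal B$. Fix $\beta_0\in\mathcal B$, $L\notin\Lambda_{\beta_0}$ and $0<t<T$, and take $N$ large. The finite set of pairs $(\ell,n)$ with $\sigma_\ell(\beta)+2n<L$ is constant for real $\beta$ near $\beta_0$. With sums over this set, put
$$\Sigma^N_L(\beta)=\sum c^N_{\ell,n}(\beta)\,t^{\sigma_\ell(\beta)+2n},\qquad \Sigma_L(\beta)=\sum c_{\ell,n}(\beta)\,t^{\sigma_\ell(\beta)+2n}.$$

By (18), $\Sigma_L^N$ is meromorphic near $\beta_0$. By (8), it stays bounded as $\beta\to\beta_0$ through irrationals. So it is holomorphic at $\beta_0$. Since $F_N$ is continuous in $\beta$, the bound (8) holds at $\beta_0$ with $\Sigma_L^N(\beta_0)$ in place of the sum.

By (19), $\Sigma_L^N\to\Sigma_L$ locally uniformly on a punctured disc about $\beta_0$. Cauchy's formula shows that $\Sigma_L$ is holomorphic at $\beta_0$ and that $\Sigma^N_L(\beta_0)\to\Sigma_L(\beta_0)$. Lemma 4(a) now gives (5) with $\Sigma_L(\beta_0)$ in place of the sum.

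The sum in (4) is $\Sigma_{L'}-\Sigma_L$ for $L<\lambda<L'$ close to $\lambda$. So it is holomorphic at $\beta_0$, the limit (4) exists, and $\Sigma_L(\beta_0)=\sum_{\lambda<L}E_\lambda(t)$. As $T$ is arbitrary, this holds for all $t>0$.

By Cauchy's formula, the limit in (4) commutes with derivatives in $t$. Suppose the sum has $r$ terms. It is annihilated by $\prod\big(t\partial_t-\sigma_k(\beta')-2n\big)$, the product being over those terms. Hence $(t\partial_t-\lambda)^rE_\lambda=0$. This proves parts 1 and 2.

**Part 3.** Since $\sigma_k$ grows quadratically, $[j,j+1]$ contains $O(\sqrt j)$ points of $\Lambda_\beta$. So it contains a point $L_j$ with $\delta\ge c/\sqrt j$. For $t<T$, the right side of (5) tends to zero along $L_j$.

Now suppose $\beta$ is not a Liouville number. Then there are $c,b>0$ such that every nonzero number $r\beta+r'$, with $r,r'\in\mathbb Z$, has modulus at least $c(1+|r|)^{-b}$. Two points of $\Lambda_\beta\cap[0,L]$ differ by a number of this form with $|r|\le L/\beta$.

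So for a small $c'>0$, each $\lambda\in\Lambda_\beta$ is at distance at least $2c'(2+\lambda)^{-b}$ from the other points. Apply (5) at $L=\lambda\pm c'(2+\lambda)^{-b}$ and subtract. This gives
$$|E_\lambda(t)|\le Ce^{C\log^2(2+\lambda)}(t/T)^{\lambda-1},$$
which is summable over $\Lambda_\beta$.

**Part 4.** For $m=2$ and $a=(0,1)$, $c_{0,n}$ is the coefficient of $t^{2n}$ in
$$e^{-\mathrm i\theta t}\sum_\nu\frac{[-2\theta]_\nu^2}{[-4\theta]_\nu\,h_\nu h'_\nu}(-\mathrm i\theta t)^{|\nu|}.$$
Let $\theta=p/q$ in lowest terms, with $q\ge4$. The box $(i,j)$ contributes $j-1-\theta(i+3)$ to $[-4\theta]_\nu$. So the unique smallest partition with $[-4\theta]_\nu=0$ is the rectangle with $q-3$ rows and $p+1$ columns.

For this rectangle $[-2\theta]_\nu\ne0$, since its factors are $j-1-\theta(i+1)$ with $2\le i+1<q$. Its size $(q-3)(p+1)$ is even, say $2n$, because $p$ and $q$ are not both even. Hence $c_{0,n}$ has a pole at $\beta=2p/q$.

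It follows that for each $J$ the open set $\bigcup_{n\ge J}\{\beta:\ n!<|c_{0,n}(\beta)|<\infty\}$ is dense in $(0,\infty)$. By Baire's theorem, the irrationals lying in all these sets form a dense $G_\delta$. For such $\beta$, the terms $E_{2n}(t)=c_{0,n}t^{2n}$ are unbounded for every $t>0$. ∎

## 6. Proof of Theorem 2

Let $a=(0,1)$ and $W=W_a$. By the Selberg integral and (16) with $A=1+\beta$,
$$\frac1{k!}\int_{[0,1]^k}WP=\mathcal S_k\langle P\rangle_k .$$
Also $\beta+\sigma_k=k+\beta\binom{k+2}2$ and $\omega_0=1$. By Theorem 1, it suffices to prove
$$\operatorname{fp}\!\int_{\mathbb R^k}WP=\omega_k\int_{[0,1]^k}WP\tag{20}$$
for irrational $\beta$, $k\ge1$ and symmetric polynomials $P$.

**Step 1: reduction to $P=1$.** Let $\varrho=\max(1,|u_1|,\dots,|u_k|)$ and let $f$ be a symmetric polynomial. For large $\operatorname{Re}s$, integration by parts in (17) gives
$$\int\varrho^{-s}\,W\,D_{1+\beta}f\,du=s\sum_i\int_{|u_i|=\varrho>1}\varrho^{-s}\,W\,(1-u_i)\,\partial_if\,du .$$
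In each sector of §4.1, the sum on the right is the integral of $\varrho^{-s}W$ times a polynomial. So it is regular at $s=0$, and the factor $s$ gives $\operatorname{fp}\int W\,D_{1+\beta}f=0$. By Lemma 7, the two integrals in (20) are proportional as functionals of $P$.

**Step 2: continuation.** Replace $W$ by $|\Delta(u)|^{2\theta}\prod|u_j(1-u_j)|^{A-1}$. Replace $\varrho$ by $\max(2,\varrho)$. This changes the regularized integral by an entire function of $s$ that vanishes at $0$.

Repeat §4.1 with $[-2,2]$ in place of $[-1,1]$. The new factors have the form $(1-v/2)^{A-1}$, which has finite norm for all $A$. So the finite part of the total integral is meromorphic in $(A,\theta)$ on $\{\operatorname{Re}A>0,\ \operatorname{Re}\theta>0\}$. Its poles lie where
$$(k-l)\big(2A-1+\theta(k+l-1)\big)\in\mathbb Z_{\ge0}\quad\text{for some }0\le l<k.$$
The point $A=1+2\theta$ is not on this set when $\theta$ is irrational. We may therefore compute for small $A,\theta>0$, where the integral converges, and then continue.

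**Step 3: contour relations.** Let $J(p,q,r)$ be the integral over ordered configurations with $p$ points in $(-\infty,0)$, $q$ points in $(0,1)$ and $r$ points in $(1,\infty)$.

Fix such a configuration with $p+q+r=k-1$. The function
$$z^{A-1}(z-1)^{A-1}\prod_{j=1}^{k-1}(z-u_j)^{2\theta}$$
is holomorphic in the upper half-plane and is $O(|z|^{-1-\epsilon})$ at infinity. So the integral of its boundary values over $\mathbb R$ vanishes.

Integrate this identity over the configuration, against its own weight. Within each of the three intervals, the phases on successive gaps form a geometric progression with ratio $e^{2\pi\mathrm i\theta}$. Put $\phi=A+\theta(q+r)$ and $\phi'=A+\theta(p+q)$. Summing the progressions gives
$$s_{r+1}J(p,q,r+1)-e^{\mathrm i\pi\phi}s_{q+1}J(p,q+1,r)+e^{\mathrm i\pi(\phi+\phi')}s_{p+1}J(p+1,q,r)=0 .$$
The imaginary part of this relation is
$$\frac{J(p+1,q,r)}{J(p,q+1,r)}=\frac{s_{q+1}}{s_{p+1}}\,\frac{\sin\pi(A+\theta(k-1-p))}{\sin\pi(2A+\theta(k-1+q))}.$$
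The symmetry $u\mapsto1-u$ gives the corresponding relation for $r$. Iterating, we find for $p+q+r=k$ that
$$\frac{J(p,q,r)}{J(0,k,0)}=\frac{S_k}{S_pS_qS_r}\,\frac{\prod_{j=1}^p\sin\pi(A+\theta(k-j))\ \prod_{j=1}^r\sin\pi(A+\theta(k-j))}{\prod_{j=1}^{p+r}\sin\pi(2A+\theta(2k-1-j))}.$$

**Step 4: summation.** Sum over $p+q+r=k$ and continue to $A=1+2\theta$. Write $\binom np_{\!s}=S_n/(S_pS_{n-p})$. The constant of proportionality in (20) is then
$$\frac{S_kS_{k+2}}{S_{2k+2}}\sum_{p+q+r=k}(-1)^{p+r}\binom{k+1}p_{\!s}\binom{k+1}r_{\!s}\binom{k+2+q}q_{\!s}.\tag{21}$$
Let $\Pi_n(z)=\prod_{j=0}^{n-1}(1-e^{\mathrm i\pi\theta(n-1-2j)}z)$. The $q$-binomial theorem states that
$$\Pi_n(z)=\sum_p\binom np_{\!s}(-z)^p,\qquad \frac1{\Pi_n(z)}=\sum_q\binom{n-1+q}q_{\!s}z^q .$$
So the sum in (21) is the coefficient of $z^k$ in
$$\frac{\Pi_{k+1}(z)^2}{\Pi_{k+3}(z)}=\frac{\Pi_{k+1}(z)}{(1-\Omega z)(1-z/\Omega)},\qquad\Omega=e^{\mathrm i\pi\theta(k+2)} .$$
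The polynomial part of this rational function has degree $k-1$, so only the two poles contribute. The coefficient is therefore $\operatorname{Im}\big(\Omega^{k+1}\Pi_{k+1}(1/\Omega)\big)/s_{k+2}$. Finally,
$$\Omega^{k+1}\Pi_{k+1}(1/\Omega)=(2\mathrm i)^{k+1}e^{\mathrm i\pi\theta(k+1)(k+2)/2}S_{k+1}.$$
Thus (21) equals $\omega_k$, which proves (20). ∎

*A check.* For $\beta=1$, Theorem 2 gives the terms $t^3/(180\pi)$ and $t^7/(1764000\,\pi)$ in $R_1(t;0,1)$. The second is the sum of the contributions $(k,n)=(1,2)$ and $(2,0)$. Both agree with the classical Pfaffian formula.

## 7. Proof of Corollary 3

Let $\kappa=\mathcal C_{m+1}/\mathcal C_m$, so that $c_{1,0}=\kappa\operatorname{fp}\int w$. Let $\beta$ be irrational. Expanding $w$ at infinity shows that $\operatorname{fp}\int w$ is the constant term of $\int_{-r}^rw$ as $r\to\infty$. Let $I_0,\dots,I_m$ be the contributions to this constant of the $m+1$ intervals cut out by the $a_i$, from left to right.

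Integrate $\prod(z-a_i)^\beta$ around the upper half-disc of radius $r$. The arc contributes only powers $r^{m\beta+1-n}$, and so has no constant term. Hence $\sum_je^{\mathrm i\pi\beta(m-j)}I_j=0$. Multiplying by $e^{-\mathrm i\pi m\theta}$ and taking real parts gives
$$\sum_{j=0}^m\cos\big(\pi\theta(m-2j)\big)I_j=0 .$$
Since $\cos(\pi m\theta)-\cos(\pi\theta(m-2j))=-2s_js_{m-j}$, we obtain
$$c_{1,0}=-\frac{\mathcal G}{\cos(\pi m\beta/2)}.\tag{22}$$
This extends to an identity of meromorphic functions of $\beta$.

**(a)** The exponents below $\sigma_1$ are even integers, each arising from a single pair $(0,n)$. If $m\beta$ is not odd, $\sigma_1$ arises only from $(1,0)$. Apply (5) and (22).

**(b)** The exponent $2r$ arises exactly from $(0,r)$ and $(1,0)$. For $m\beta'=2r-1+\eta$, (22) gives
$$c_{1,0}(\beta')=(-1)^{r+1}\mathcal G/\sin(\pi\eta/2).$$
Inserting $t^{2r+\eta}=t^{2r}(1+\eta\log t+O(\eta^2))$ in (4) gives the logarithmic coefficient.

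**(c)** By (2) and (22), $c_{0,1}=-U/\eta$ and $B=c_{0,1}+c_{1,0}$. This is the sum in (4) at $t=1$, so it is holomorphic at $1/m$ by §5.

Fix $L\in(2,4)$. For $\beta$ near $1/m$, the exponents below $L$ are $0$, $2$ and $2+\eta$, and $\delta$ is bounded below. So (5) with $T=2$ gives the uniform formula. At $\eta=0$ the next exponent is $4$, which arises exactly from $(0,2)$ and $(1,1)$. This gives the error $O(t^4\log(1/t))$.

If $\sum a_i=0$, then
$$w(u)=|u|^{m\beta}\Big(1-\frac{\beta V(a)}{2mu^2}+O(|u|^{-3})\Big)\qquad(|u|\to\infty).$$
Subtracting these two terms and taking their finite parts separately gives, for small $\eta\neq0$,
$$B=\kappa\int_{\mathbb R}\Big(w-|u|^{m\beta}+\frac{\beta V(a)}{2m}|u|^{m\beta-2}\mathbf 1_{|u|>1}\Big)du+\frac U\eta\Big(\frac{8(2m+1)\kappa}{m\beta}-1\Big).$$
Here
$$\kappa=\frac{\theta^{m\beta}\,\Gamma(1+\theta)\,\Gamma(1+m\theta)^2}{2\pi\,\Gamma(1+m\beta)\,\Gamma(1+m\beta+\theta)}.$$
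At $\eta=0$ we have $\kappa=1/(8(2m+1))$ and
$$\partial_\eta\log(\kappa/\beta)=-\log(8m)-\psi\big(1+\tfrac1{2m}\big).$$
Letting $\eta\to0$ gives the formula for $B(1/m)$.

For $m=2$ and $a=(-\frac12,\frac12)$, the integral equals $\frac\pi8-\frac18-\frac12\log2$, and $\psi(5/4)=4-\gamma_E-\frac\pi2-3\log2$. Hence $160\,B(1/2)=\pi+\gamma_E-\frac92-3\log2$. ∎
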